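\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathbf K}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\tn}{sc}
\begin{document}

\title{Instability intervals and the number of stable rotations in a chain of pendulums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many synchronous regimes an ensemble of identical oscillators can support is a basic question of collective dynamics. We study it for a chain of $N$ pendulums with damping $\lambda$ and torque $\gamma$. Earlier asymptotic and numerical work found $N-1$ instability intervals of the in-phase rotation and concluded that there are always $N-1$ stable out-of-phase modes. We prove, without assuming small damping, that there are at most $N-1$ intervals whenever $\gamma\ge9\lambda/5$ or $\lambda\ge2$. For small damping the intervals close at $\gamma=1+3\lambda^4/8+O(\lambda^6)$. For fixed $\gamma<1$ and small damping, each interval produces a stable cluster rotation. It is born at the left end if the Laplacian eigenvalue exceeds $4/3$, and at the right end otherwise. These are not all the stable modes. At weak coupling and damping there are exactly $2^{N-1}$ stable phase-locked rotations below an explicit threshold in $\gamma/\lambda$, and exactly one above it. At strong coupling, arbitrarily many stable out-of-phase rotations can coexist in a chain of any fixed length $N\ge2$.

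\medskip\noindent\textbf{Keywords:} Coupled pendulums; Parametric instability; Cluster synchronization; Multistability
\end{abstract}

\section{Introduction}

Synchronization is among the most common forms of collective motion in oscillatory networks \cite{PRK}. Identical elements can always move in phase, but that motion may be unstable or may compete with regimes of lower symmetry. Pendulums with constant torque are a standard setting for this competition, since the same equations describe Josephson junctions \cite{BP} and phase-locked loops. Parametric instability of uniform rotation is known in long junctions \cite{Pagano} and in discrete arrays \cite{Watanabe}. For sine coupling it was studied for two pendulums \cite{S16}, three pendulums \cite{B19} and globally coupled ensembles \cite{B20}.

Chains of arbitrary length were treated by Munyaev et al.\ \cite{M1}. They located $N-1$ instability intervals by an expansion near the first parametric resonance. They inferred the cluster type of the resulting rotations from the eigenvectors of the chain, and concluded that the number of possible stable out-of-phase modes is always $N-1$. In \cite{M2} they studied the overlap of the intervals and proposed, from simulations, a rule for the direction of the bifurcations. These analyses do not exclude higher resonances, do not prove that the cluster rotations exist and are stable, and do not exclude other stable rotations.

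Our aim is to determine what the number $N-1$ counts. We show that it counts the instability intervals, in an explicit parameter region that extends well beyond small damping. It also counts the stable rotations that branch from these intervals at small damping. In contrast, no function of $N$ bounds the total number of stable out-of-phase rotations.

Section~\ref{s:model} introduces the model. Section~\ref{s:in} gives the number and boundaries of the instability intervals. Section~\ref{s:out} describes the out-of-phase rotations, and Sect.~\ref{s:end} summarizes the results and their limits. The proofs are in Appendices~\ref{a:one}--\ref{a:many}. None of them relies on numerical simulation.

\section{The model}\label{s:model}

The pendulums, numbered $l=1,\dots,N$, obey
\begin{equation}\label{model}
\ddot\varphi_l+\lambda\dot\varphi_l+\sin\varphi_l=\gamma+KF_l(\varphi),\qquad
F_l(\varphi)=\sum_{l'\sim l}\sin(\varphi_{l'}-\varphi_l),
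\end{equation}
where $\lambda,\gamma,K>0$ and the sum runs over the neighbors of $l$. Unless stated otherwise, the graph is a chain with free ends. Its Laplacian $L=-DF(0)$ has the null vector $\mathbf 1=(1,\dots,1)$ and the normalized eigenpairs
\begin{equation}\label{eig}
\mu_n=4\sin^2\frac{\beta_n}{2},\qquad
v_{n,l}=\sqrt{\frac2N}\cos\bigl[(l-\tfrac12)\beta_n\bigr],\qquad
\beta_n=\frac{(N-n)\pi}{N},
\end{equation}
for $n=1,\dots,N-1$. Thus $4>\mu_1>\dots>\mu_{N-1}>0$. The sign of $\mu_n$ is opposite to that in \cite{M1}.

In-phase motion satisfies
\begin{equation}\label{pend}
\ddot\phi+\lambda\dot\phi+\sin\phi=\gamma .
\end{equation}
Above the Tricomi curve, which leaves the origin with slope $\gamma/\lambda=4/\pi$, this equation has a unique rotation with $\dot\phi>0$ and $\phi(t+T)=\phi(t)+2\pi$ \cite{AVK}. We work in that region and put
\[
\omega=2\pi/T,\qquad g=\gamma/\lambda,\qquad \eps=g^{-2}.
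\]
A $2\pi q$-periodic rotation of \eqref{model} is a periodic motion in which every angle gains $2\pi q$ per period. All pendulums then have the same mean frequency. Stable means orbitally asymptotically stable, and $\av{\cdot}$ denotes the mean over a period.

\section{In-phase rotation. Instability intervals}\label{s:in}

On any connected graph, the linearization at the in-phase rotation splits into the equations \cite{PC,M1}
\begin{equation}\label{msf}
\ddot\psi+\lambda\dot\psi+[\cos\phi(t)+\kappa]\psi=0,\qquad \kappa=K\mu_n,
\end{equation}
and the equation with $\kappa=0$, whose multipliers are $1$ and $e^{-\lambda T}$. Let $U$ be the set of $\kappa>0$ for which \eqref{msf} has a multiplier of modulus at least one. Equation \eqref{msf} has infinitely many resonance zones, and any of them could in principle contribute to $U$.

\begin{theorem}\label{t:one}
(i) If $\lambda\ge2$, then $U$ is empty.

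(ii) If $\gamma\ge9\lambda/5$, then $U$ is empty or is a single interval $[\kappa_1,\kappa_2]$, possibly a point. The dominant multiplier equals $-1$ at its ends and is less than $-1$ inside. If $\kappa_1<\kappa_2$, it crosses $-1$ transversally at both ends.
\end{theorem}

Under (ii), the in-phase rotation on any connected graph is therefore stable outside the $N-1$ intervals
\[
I_n=[\kappa_1/\mu_n,\ \kappa_2/\mu_n]
\]
of the parameter $K$, and unstable in their interiors. For the torque $\gamma=0.97$ used in \cite{M1}, this covers all $\lambda\le0.53$. Part (i) is elementary. It confines the region not covered by the theorem to a bounded set.

\begin{theorem}\label{t:two}
Let $\gamma$ be bounded and $\eps=\lambda^2/\gamma^2$ sufficiently small. There is an analytic function
\[
\mathcal D=1-\gamma^2+\tfrac34\gamma^2\eps^2+O(\eps^3)
\]
of $(\eps,\gamma)$ such that $U$ is empty for $\mathcal D<0$, while for $\mathcal D\ge0$
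\begin{equation}\label{ends}
\kappa_{1,2}=\frac{\gamma^2}{4\lambda^2}+\frac{\lambda^2}{8\gamma^2}\mp\frac12\sqrt{\mathcal D}+O(\eps^2).
\end{equation}
For small $\lambda$, the intervals close at $\gamma=1+\frac38\lambda^4+O(\lambda^6)$.
\end{theorem}

Replacing $\mathcal D$ by $1-\gamma^2$ gives the formula of \cite{B19,M1}. That formula is not uniform near $\gamma=1$ and misses the instability just above this value.

\section{Out-of-phase rotations. Clusters. Multistability}\label{s:out}

We begin with the rotations that branch from the in-phase one. Put
\[
P_n=\frac{2N}{\gcd(2N,N-n)},\qquad
C_n=\frac{3\mu_n-4}{16N}\quad(n\ne N/2),\qquad C_{N/2}=\frac1{4N}.
\]

\begin{theorem}\label{t:three}
Fix $N\ge2$ and $0<\gamma<1$, and let $\lambda$ be sufficiently small. Then the intervals $I_n$ are disjoint. From each endpoint $K_0$ of $I_n$ there emerges a branch of $4\pi$-periodic rotations, along which
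\begin{equation}\label{branch}
K=K_0\bigl[1+(C_n+O(\lambda^2))a^2+O(a^4)\bigr],
\end{equation}
where $a$ is the amplitude of the mode $v_n$. For small $a>0$:

(i) Pendulums $l$ and $l'$ coincide if and only if $l'\equiv l$ or $l'\equiv1-l\pmod{P_n}$.

(ii) If $\mu_n>4/3$, the branch at the left end is stable and the branch at the right end is unstable. If $\mu_n<4/3$, the reverse holds. The case $\mu_n=4/3$ never occurs.
\end{theorem}

Part (i) gives $\lfloor(P_n+1)/2\rfloor$ clusters. It proves for the nonlinear system the classification inferred in \cite{M1}.

Part (ii) reflects two competing effects. The sine coupling softens as the mode grows, which moves the resonance to larger $K$. The mode also dissipates energy and slows the common rotation, which moves the resonance to smaller $K$.

For $N=3$, part (ii) agrees with the diagrams in \cite{B19}. The rule in \cite{M2} divides the intervals between the two scenarios as evenly as possible. That rule was obtained at finite damping, and it fails as $\lambda\to0$. The limiting division is $3:1$ for $N=5$ and $4:2$ for $N=7$. For long chains, the fraction with a stable left branch tends to $\pi^{-1}\arccos(-1/3)\approx0.61$.

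We now turn to rotations that do not come from these bifurcations. Let $\KK$ and $\EE$ be the complete elliptic integrals, and let $k_*\approx0.9089$ be the unique root of $\KK(k)=2\EE(k)$. Define
\[
g_*=\frac2\pi k_*^{3/2}\KK(k_*)\approx1.2804 .
\]
At $K=0$, the states in which every pendulum performs the rotation \eqref{pend} form an attracting $N$-torus.

\begin{theorem}\label{t:four}
Let the graph be a chain, or any tree, with $N$ vertices. Fix $g>4/\pi$ with $g\ne g_*$, and put $\gamma=g\lambda$. For all sufficiently small $\lambda$, and then all sufficiently small $K>0$, every solution starting near this torus tends to one of finitely many $2\pi$-periodic rotations.

If $g>g_*$, only the in-phase one is stable. If $g<g_*$, exactly $2^{N-1}$ are stable. They correspond to choosing, independently on each edge, a time lag close to $0$ or to $T/2$.
\end{theorem}

For $4/\pi<g<g_*$, the chain thus has $2^{N-1}-1$ coexisting stable out-of-phase rotations. On an arbitrary connected graph the proof gives at least that many. At strong coupling, even an exponential bound fails.

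\begin{theorem}\label{t:five}
For every $N\ge2$ and every $M$, there is a nonempty open set of parameters $(\lambda,\gamma,K)$ for which the chain has at least $M$ coexisting stable out-of-phase rotations.
\end{theorem}

It is well known that weak damping turns elliptic orbits into attractors \cite{Feudel}. The work in Theorem~\ref{t:five} is to show that, for every chain length, arbitrarily many high-order resonances are nondegenerate at the same parameter values.

\section{Conclusion}\label{s:end}

For $\gamma\ge9\lambda/5$ or $\lambda\ge2$, all parametric resonances beyond the first are suppressed, so there are at most $N-1$ instability intervals. For fixed $\gamma<1$ and small damping there are exactly $N-1$. Each produces a stable rotation with a known cluster structure, at the end selected by the threshold $\mu_n=4/3$. The total number of stable rotations behaves differently. It equals $2^{N-1}$ in the phase-locked regime of Theorem~\ref{t:four}, and it is unbounded over the parameter space for each $N\ge2$.

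We have not proved uniqueness of the instability interval in the remaining region $\lambda<2$, $\gamma<9\lambda/5$. The smallness conditions in Theorems~\ref{t:three}--\ref{t:five} are not explicit and depend on $N$. The additional rotations are constructed at small torque, so they do not contradict the simulations of \cite{M1} at $\gamma=0.97$.

\appendix
\section{Absence of higher instability intervals}\label{a:one}

\paragraph{Reduction to periodic and antiperiodic solutions.}
The substitution $\psi=e^{-\lambda t/2}u$ turns \eqref{msf} into Hill's equation. If $\Delta(\kappa)$ is its discriminant, then
\[
U=\{\kappa>0:\ |\Delta(\kappa)|\ge2\cosh(\lambda T/2)\}.
\]
We use the following standard facts \cite{MW,Eastham}. The set $|\Delta|>2$ consists of zones $j=0,1,\dots$, some possibly empty. In zone $j$, real Floquet solutions have $j$ zeros per period and multipliers of sign $(-1)^j$. The function $\Delta$ is entire of order $1/2$, with one zero between consecutive zones and no other zeros. By its product expansion, $\Delta$ decreases in zone $0$, and $(\ln|\Delta|)''<0$ in the other zones.

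At $\kappa=0$, the positive solution $\psi=\dot\phi$ shows that we are in zone $0$ and that $\Delta=2\cosh(\lambda T/2)$. Hence $U$ misses zone $0$. Its intersection with any other zone is empty or a compact interval, and $\Delta'\ne0$ at the ends if they are distinct.

It remains to exclude, for $j\ge2$, a real solution with $j$ zeros per period and $\psi(t+T)=(-1)^j\psi(t)$. Two zeros of such a solution are at most $T/j$ apart, so Sturm comparison gives
\begin{equation}\label{sturm}
\kappa\ge j^2\omega^2/4-1 .
\end{equation}

\paragraph{Bounds on the rotation.}
Take $\phi$ as the independent variable. Primes, means and $L^2$ norms now refer to $\phi$, with $\|f\|^2=\av{f^2}$. The velocity $p=\dot\phi$ satisfies $pp'+\lambda p=\gamma-\sin\phi$, so $\av p=g$. Put $r=p-g$ and $\alpha=\lambda/g$. The function $D=p^2-g^2$ obeys $D'+\alpha D=-2\sin\phi+\alpha r^2$. Therefore
\begin{equation}\label{psq}
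p^2=g^2+\frac{2(\cos\phi-\alpha\sin\phi)}{1+\alpha^2}+\eta,\qquad
\eta(\phi)=\alpha\int_0^\infty e^{-\alpha s}r^2(\phi-s)\,ds .
\end{equation}
Since $\eta\ge0$, we have $r\ge-\delta$, where $\delta=g-\sqrt{g^2-2}$. If $|r|$ is largest at a point where $r>0$, then $2gr+r^2\le2+r^2$ there, so $r\le1/g\le\delta$. Thus $|r|\le\delta$ and $p^2\le g^2+2+\delta^2$.

The Cauchy--Schwarz inequality and \eqref{psq} also give $\omega^{-2}=\av{p^{-1}}^2\le\av{p^{-2}}\le(g^4-4)^{-1/2}$. For $g\ge9/5$ we obtain
\begin{equation}\label{num}
\delta\le0.69,\qquad g-\delta\ge1.11,\qquad p^2\le g^2+2.48,\qquad \omega^2\ge g^2-0.7 .
\end{equation}

\paragraph{An integral identity.}
The energy $E=p^2/2-\cos\phi$ satisfies $E'=-\lambda r$. Equation \eqref{msf} becomes $(\mathcal L+\kappa)\psi=0$, where
\[
\mathcal L=2E\partial^2+\gamma\partial+\mathcal M,\qquad
\mathcal M=2\cos\phi\,\partial^2-\sin\phi\,\partial+\cos\phi .
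\]
As in Ince's equation \cite{MW}, $\mathcal M$ is tridiagonal in the basis $e_m=e^{im\phi}$:
\begin{equation}\label{ince}
\mathcal Me_m=-(m+1)(m-\tfrac12)e_{m+1}-(m-1)(m+\tfrac12)e_{m-1}.
\end{equation}
Here $m$ is an integer for even $j$ and a half-integer for odd $j$.

Write $\psi=\psi_0+\chi$, where $\psi_0$ is the zeroth Fourier coefficient, so that $\psi_0=0$ for odd $j$. Let $Y$ be the antiderivative of $\chi$ without constant term, and set
\[
Z=\chi'+Y/4,\qquad Q=\chi^2+Y^2/4 .
\]
The Fourier coefficients of $Z$ are $iw_m\chi_m$, where $w_m=(m^2-\frac14)/m$. By \eqref{ince}, the real matrix $w_m\mathcal M_{mm'}$, with $m,m'\ne0$, is symmetric. The real number $\av{Z\mathcal M\chi}$ is therefore also purely imaginary, so it vanishes. Moreover,
\[
\av{\chi Z}=0,\qquad \av{\chi'Z}=\|\chi'\|^2-\tfrac14\|\chi\|^2,\qquad 2\chi''Z=(Z^2-Q/4)'.
\]
Multiplying the equation by $Z$ and averaging gives
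\begin{equation}\label{id}
\lambda\mathcal I=\tfrac34\psi_0\av{Y\cos\phi},\qquad
\mathcal I=g\bigl(\|\chi'\|^2-\tfrac14\|\chi\|^2\bigr)+\av{r(Z^2-Q/4)} .
\end{equation}
Since $|m|\ge\frac12$, we have $w_m^2\le m^2-\frac14$ and $\av Q\le2\|\chi\|^2$. Hence
\begin{equation}\label{low}
\mathcal I\ge(g-\delta)\bigl(\|\chi'\|^2-\tfrac14\|\chi\|^2\bigr)-\tfrac\delta2\|\chi\|^2 .
\end{equation}

\paragraph{Even $j\ge2$.}
Here $\|Y\|\le\|\chi\|\le\|\chi'\|$, so \eqref{num} and \eqref{low} give $\mathcal I\ge0.487\|\chi'\|^2$. The mean of the equation is $\kappa\psi_0=-2\lambda\av{r\chi'}$, and \eqref{sturm} gives $\kappa\ge1.54$. Then \eqref{id} yields
\[
|\mathcal I|\le\frac{3\delta}{2\sqrt2\,\kappa}\|\chi'\|^2\le0.476\|\chi'\|^2 .
\]
Thus $\psi$ is constant. This is impossible for a nontrivial solution with zeros.

\paragraph{Odd $j\ge3$.}
Here $\chi=\psi$ and $\mathcal I=0$. Multiplying \eqref{msf} by $\psi$ and integrating over time gives $\av{p\psi'^2}=\av{(\kappa+\cos\phi)\psi^2/p}$. By \eqref{sturm} and \eqref{num},
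\[
\frac{\|\psi'\|^2}{\|\psi\|^2}\ge\frac{\kappa-1}{\max p^2}\ge\frac{2.25g^2-3.575}{g^2+2.48}\ge0.64 .
\]
Now \eqref{low} gives $\mathcal I\ge(1.11\cdot0.39-0.345)\|\psi\|^2>0$, a contradiction. This proves Theorem~\ref{t:one}(ii).

\paragraph{Strong damping.}
The function $y=\psi/\dot\phi$ satisfies $\ddot y+b\dot y+\kappa y=0$, where $b=\lambda+2\ddot\phi/\dot\phi$. For $\lambda\ge2$,
\[
\dot b=-b^2/2+\lambda^2/2-2\cos\phi\ge-b^2/2 ,
\]
so $b$ cannot pass from nonnegative to negative values. It is periodic with time average $\lambda$, hence $b\ge0$. The quantity $\dot y^2+\kappa y^2$ then decreases strictly over each period on every nontrivial solution. This proves Theorem~\ref{t:one}(i).

\section{Boundaries of the instability interval}\label{a:two}

The function $R=\eps p^2$ solves $R'=2\eps[\gamma(1-\sqrt R)-\sin\phi]$ with $\av{\sqrt R}=1$. By the implicit function theorem it is analytic in $(\eps,\gamma)$ and equals $1$ at $\eps=0$. Thus $\eps\mathcal L$ is an analytic perturbation of $\partial^2$. On antiperiodic functions it has exactly two eigenvalues near $-1/4$, and they are the eigenvalues of an analytic $2\times2$ matrix \cite{Kato}.

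By Theorem~\ref{t:one}, the endpoints of $U$ are precisely the $\kappa>0$ that admit antiperiodic solutions. These solutions have one zero per period. Sturm comparison gives $|\kappa-\lambda^2/4-\omega^2/4|\le1$, so $\eps\kappa\to1/4$. It therefore suffices to compute the $2\times2$ matrix.

We have $\alpha=\gamma\eps$ and $r^2=\eps\cos^2\phi+O(\eps^2)$. By \eqref{psq}, the Fourier coefficients of $E$ are
\[
E_0=\frac{g^2}2+\frac\eps4+O(\eps^2),\qquad E_1=\frac{i\alpha}2-\frac{\alpha^2}2+O(\eps^3),
\]
and the harmonics with $|m|\ge2$ together are $O(\eps^2)$.

By \eqref{ince}, the operator $\gamma\partial+\mathcal M$ preserves the plane spanned by $e_{\pm1/2}$. So $\mathcal L$ couples this plane to the other modes only at order $\eps$. On the other modes, $\mathcal L+E_0/2$ has an inverse of order $\eps$. The invariant plane of $\mathcal L$ is thus a graph of size $O(\eps^2)$ over the original plane. The vector over $e_{1/2}$ has $e_{3/2}$-component $-E_1/(8E_0)+O(\eps^3)$ and $e_{-3/2}$-component $O(\eps^3)$.

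Since $\mathcal M_{1/2,3/2}=-1$, the restriction of $\mathcal L$ to the invariant plane is
\[
\begin{pmatrix}d&f\\ \bar f&\bar d\end{pmatrix},\qquad
d=-\frac{E_0}2+\frac{i\gamma}2\Bigl(1+\frac{\eps^2}4\Bigr)+O(\eps^3),\qquad
f=\frac{1-E_1}2+O(\eps^3).
\]
Its eigenvalues are $\operatorname{Re}d\pm\frac12\sqrt{\mathcal D}$, where
\[
\mathcal D=4|f|^2-4(\operatorname{Im}d)^2=1+\tfrac54\gamma^2\eps^2-\gamma^2\bigl(1+\tfrac12\eps^2\bigr)+O(\eps^3).
\]
This gives \eqref{ends}. Solving $\mathcal D=0$ near $\gamma=1$ with $\eps=\lambda^2/\gamma^2$ completes the proof of Theorem~\ref{t:two}.

\section{Cluster rotations and their stability}\label{a:three}

Write $\mu=\mu_n$ and $v=v_n$. Since $\kappa_2/\kappa_1\to1$ as $\lambda\to0$, the intervals $I_n$ are disjoint for small $\lambda$.

\paragraph{Absence of internal resonances.}
The $\mu_m$ are eigenvalues of the integer matrix $L$. They are therefore algebraic integers, and all their conjugates lie in $(0,4)$. In particular, $\mu\ne4/3$. Also $\mu_m\ne q^2\mu$ for every integer $q\ge2$. Otherwise all conjugates of $\mu$ would lie in $(0,1)$, and their product could not be an integer.

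\paragraph{The bifurcation equations.}
Put $\tau=g\Omega t$, $K=b/\eps$ and $\varphi_l=\tau+x_l(\tau)$, where $x$ is $4\pi$-periodic and $\av{\sum_lx_l}=0$. Then \eqref{model} reads
\begin{equation}\label{scaled}
\Omega^2x''-bF(x)+\eps\bigl[\gamma(\Omega-1)+\gamma\Omega x'+\sin(\tau+x)\bigr]=0 .
\end{equation}
Let $s=(\tau-\theta)/2$. At $\eps=0$, $\Omega=1$, $b=1/(4\mu)$, the linear part has cokernel spanned by $\mathbf1$, $v\cos s$ and $v\sin s$, because there are no internal resonances. Lyapunov--Schmidt reduction gives $x=av\cos s+x_\perp$, with $x_\perp$ analytic in $(a,\theta,\Omega,b,\eps)$. At $\eps=0$ we have $x_\perp=O(a^3)$ and $\sum_lx_l=0$.

The projection of \eqref{scaled} on $\mathbf1$ is divisible by $\eps$, since $\sum_lF_l=0$. The shift $\tau\to\tau+2\pi$ shows that this projection is even in $a$ and that the other two are odd. The projection on $v\sin s$ vanishes at $\eps=0$ by the symmetry $s\to-s$. At $a=0$ the solution is spatially uniform, so the nonlinear part of $F$ contributes only at order $a^3$.

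After removing the common factors $\eps$, $a$ and $a\eps$, the three projections are
\begin{align}
\gamma(\Omega-1)-\frac{a^2\sin\theta}{8N}+O(a^4+\eps)&=0,\label{b1}\\
b\mu-\frac{\Omega^2}4-\frac{bS}8a^2+O(a^4+\eps)&=0,\label{b2}\\
\gamma\Omega+\sin\theta+O(a^2+\eps)&=0,\label{b3}
\end{align}
where $S=\sum_{l=1}^{N-1}(v_{l+1}-v_l)^4$. The remainders are analytic in $a^2$ and $\eps$.

At $a=\eps=0$ there are two solutions modulo $2\pi$ in $\theta$. Both have $\Omega=1$, $b=1/(4\mu)$ and $\sin\theta=-\gamma$. The Jacobian in $(\Omega,b,\theta)$ is $\gamma\mu\cos\theta\ne0$, so each continues to a branch analytic in $(a^2,\eps)$.

At $a=0$ the two branches give linearly independent antiperiodic solutions $\cos s+O(\eps)$ of \eqref{msf}. A single $\kappa$ cannot have two such solutions, because the product of the multipliers is $e^{-\lambda T}$. The branches therefore start at the two different ends of $I_n$.

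Differentiating \eqref{b1} and \eqref{b2} with respect to $a^2$ at $a=0$ gives
\[
\frac{d\Omega}{d(a^2)}=-\frac1{8N}+O(\eps),\qquad
\frac1b\frac{db}{d(a^2)}=\frac S{8\mu}-\frac1{4N}+O(\eps).
\]
By \eqref{eig},
\begin{equation}\label{diff}
(v_{n,l+1}-v_{n,l})^2=\frac{2\mu_n}N\sin^2l\beta_n .
\end{equation}
Hence $S=3\mu^2/(2N)$ for $n\ne N/2$, and $S=2\mu^2/N=8/N$ for $n=N/2$. This proves \eqref{branch}.

\paragraph{Stability.}
At either end of $I_n$, the multiplier $-1$ is simple and crosses the unit circle transversally. All other nontrivial multipliers are inside the circle, by Theorem~\ref{t:one} and the disjointness of the intervals. In a nondegenerate period doubling of this kind, the new orbit is stable exactly when it lies on the side where the old one is unstable \cite{Kuz}. The sign of $C_n$ now gives part (ii).

\paragraph{Clusters.}
We use the usual folding construction of invariant subspaces of a path (see \cite{NSS}). Extend the chain to all integers by $\varphi_{1-l}=\varphi_l$ and $\varphi_{l+2N}=\varphi_l$. The sequences of this kind with period $P_n$ form an invariant subspace.

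By \eqref{eig}, $v_l=v_{l'}$ exactly when $2N$ divides $(l-l')(N-n)$ or $(l+l'-1)(N-n)$. This is the condition in part (i). In particular, $v$ belongs to the invariant subspace. The reduction can be carried out inside that subspace, so by uniqueness both branches lie in it.

If $v_l\ne v_{l'}$, then $\varphi_l-\varphi_{l'}=a(v_l-v_{l'})\psi+O(a^2)$, where $\psi$ is the antiperiodic solution of \eqref{msf}. This is not identically zero for small $a>0$, which completes the proof of Theorem~\ref{t:three}.

\section{Counting the phase-locked rotations}\label{a:four}

\paragraph{Phase equations.}
For fixed $\lambda$ and small $K$, the torus persists and attracts a neighborhood with asymptotic phase. The motion on it is described by phase reduction \cite{HI}:
\[
\dot\theta_l=1+Kz(\theta_l)\sum_{l'\sim l}\sin[\phi(\theta_{l'})-\phi(\theta_l)]+O(K^2),
\]
with the error estimate valid in $C^1$. The response function $z$ is the velocity component of the periodic adjoint solution. Its normalization is $(\lambda z-\dot z)\dot\phi+z\ddot\phi=1$, whence
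\[
z(t)=\dot\phi(t)\int_0^\infty e^{-\lambda s}\dot\phi(t+s)^{-2}\,ds .
\]

Let $\lambda\to0$ with $g$ fixed. By averaging in $E'=\lambda(g-p)$, the rotation converges smoothly to $\phi=2\am(t/k,k)$, where $g=4\EE(k)/(\pi k)$. The modulus $k$ decreases as $g$ increases. Also $\lambda z\to c\dot\phi$, where $c=\av{\dot\phi^{-2}}$; means are now over time. For the limiting rotation define
\[
G(\xi)=\av{1-\cos[\phi(t+\xi)-\phi(t)]},\qquad
\mathcal G=\sum_{\text{edges }ll'}G(\theta_{l'}-\theta_l).
\]
Then $G'(\xi)=\av{\dot\phi(t)\sin[\phi(t+\xi)-\phi(t)]}$. Use the coordinates $\vartheta_l=\theta_l-\theta_1$, $l\ge2$, on the section $\theta_1=0$. The return map is
\begin{equation}\label{ret}
\vartheta\mapsto\vartheta-\frac{cTK}\lambda\bigl[(I+\mathbf1\mathbf1^{\mathsf T})\nabla\mathcal G(\vartheta)+o(1)\bigr].
\end{equation}
The error is small in $C^1$ when first $\lambda$ and then $K$ are small.

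\paragraph{Critical points of $G$.}
The function $G$ is even, and $\xi=0$ is a nondegenerate minimum because $G''(0)=\av{\dot\phi^2}$. For $0<\xi<T$, put $w=\xi/(2k)$ and $k'=\sqrt{1-k^2}$. Jacobi's addition formula
\[
\am(u+w)-\am(u-w)=2\arctan(\tn w\,\dn u)
\]
gives
\[
G=2\av{\sech^2(x+y)},\qquad x=\ln(\sqrt{k'}\tn w),\qquad y=\ln(\dn u/\sqrt{k'}),
\]
with the mean taken over $u$. The map $\xi\mapsto x$ is a diffeomorphism of $(0,T)$ onto $\mathbb R$ that sends $T/2$ to $0$.

Set $X=\cosh2x$, $Y=\cosh2y$, $y_0=-\frac12\ln k'$ and $B=\cosh2y_0$. Since $(dy/du)^2=2k'(B-Y)$, the distribution of $y$ is even. The density $\rho$ of $|y|$ on $(0,y_0)$ is proportional to $(B-Y)^{-1/2}$, so $\rho'>0$. Symmetrizing in $y$ gives $G=4\av{(1+XY)/(X+Y)^2}$, and therefore
\begin{equation}\label{J}
J(X):=\frac{dG}{dX}=4\Bigl\langle\frac{Y^2-XY-2}{(X+Y)^3}\Bigr\rangle
=-2\int_0^{y_0}\rho\,\partial_y\frac{\sinh2y}{(X+Y)^2}\,dy .
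\end{equation}
The next step is a direct form of the variation-diminishing argument \cite{Karlin}. Differentiation and integration by parts give
\[
\frac d{dX}\bigl[(X+B)^2J\bigr]=4(X+B)\int_0^{y_0}\rho'(y)\,\frac{(Y-B)\sinh2y}{(X+Y)^3}\,dy<0 .
\]
The boundary terms vanish because $\sinh2y=0$ at $y=0$ and $\rho(Y-B)\to0$ at $y=y_0$.

Thus $J$ has at most one zero, and that zero is simple. Also $J<0$ for large $X$, since $G>0$ and $G\to0$. If $J(1)<0$, the only critical points of $G$ are the minimum $0$ and the maximum $T/2$. If $J(1)>0$, there are two minima, $0$ and $T/2$, and two maxima. In both cases all critical points are nondegenerate.

To evaluate $J(1)$, put $k_1=(1-k')/(1+k')$ and $d=\dn((1+k')u,k_1)$. Landen's identity $\dn u+k'/\dn u=(1+k')d$ gives $(1+Y)^{-1}=(1-k_1^2)/(2d^2)$. This is a translate of $d^2/2$. Using
\[
\av{d^2}=\frac{\EE(k_1)}{\KK(k_1)},\qquad 3\av{d^4}=2(2-k_1^2)\av{d^2}-(1-k_1^2),
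\]
we obtain from \eqref{J}
\[
J(1)=\av{2d^2-3d^4}=(1-k_1^2)\Bigl(1-\frac{2\EE(k_1)}{\KK(k_1)}\Bigr).
\]
So $J(1)>0$ exactly when $k_1>k_*$. The Landen relations
\[
k=\frac{2\sqrt{k_1}}{1+k_1},\qquad \EE(k)=\frac{2\EE(k_1)-(1-k_1^2)\KK(k_1)}{1+k_1}
\]
show that this is equivalent to $g<g_*$.

\paragraph{The count.}
On a tree the edge lags are independent coordinates. Hence $\mathcal G$ is a Morse function, with $2^{N-1}$ minima for $g<g_*$ and one for $g>g_*$. The matrix $I+\mathbf1\mathbf1^{\mathsf T}$ is positive definite. Each critical point therefore continues to a hyperbolic fixed point of \eqref{ret}, which is stable exactly when the critical point is a minimum.

Compose $\mathcal G$ with a diffeomorphism, $C^2$-close to the identity, that takes these fixed points to the critical points. At distance $\zeta$ from the set of these fixed points, the gradient of the new function is comparable to $\zeta$. The bracket in \eqref{ret} equals $I+\mathbf1\mathbf1^{\mathsf T}$ times that gradient, up to an error $o(1)\zeta$. The function thus decreases by at least a positive multiple of $K\zeta^2/\lambda$ at each step. Every orbit consequently converges to one of the fixed points, which proves Theorem~\ref{t:four}.

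On a general connected graph with $g<g_*$, the $2^{N-1}$ points $\vartheta\in\{0,T/2\}^{N-1}$ are still nondegenerate minima. This gives the lower bound stated in Sect.~\ref{s:out}.

\section{Arbitrarily many stable rotations}\label{a:many}

Use the time $\sqrt K\,t$, and put $\lambda=\eta/\sqrt K$ and $\gamma=\eta c$, with new parameters $\eta,c>0$. Then
\begin{equation}\label{strong}
\varphi''=F(\varphi)+K^{-1}[\eta(c-\varphi')-\sin\varphi].
\end{equation}
Write $\varphi=\vartheta\mathbf1+x$ with $\sum_lx_l=0$, and put $\Omega=\vartheta'$. At $K^{-1}=0$, the frequency $\Omega$ is constant, and the system $x''=F(x)$ conserves its energy $H$. We shall choose $c$ large, then $\eta$ small, and finally $K$ large.

\paragraph{An elliptic family of the free chain.}
The frequency $\sqrt{\mu_1}$ is simple and is the largest one. Lyapunov's center theorem, in the analytic form of \cite{SM}, therefore gives periodic solutions
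\[
x=\mathcal X(ae^{i\sigma}/2,\ ae^{-i\sigma}/2)=av_1\cos\sigma+O(a^3),\qquad \sigma'=\nu(a),
\]
where $\mathcal X$ is a convergent power series in two variables. As in \eqref{b2},
\[
\nu=\sqrt{\mu_1}\,[1-b_1a^2+O(a^4)],\qquad b_1=\frac S{16\mu_1}>0 ,
\]
where $S$ is computed for $v_1$. For $N\ge3$ this gives $b_1=3\mu_1/(32N)$.

Since $F$ is odd, $x(\sigma+\pi)=-x(\sigma)$, and the variational equation has period $\pi$ in $\sigma$. Its transverse multipliers over this half-period are simple and nonreal at $a=0$. They stay on the unit circle and have the form $e^{\pm i\pi\rho_n(a)}$, $n=2,\dots,N-1$, with $0<\rho_n<1$.

The mean stiffness of edge $l$ is $1-a^2(v_{1,l+1}-v_{1,l})^2/4+O(a^4)$. First-order perturbation theory and \eqref{diff} give
\[
\rho_n=\sqrt{\frac{\mu_n}{\mu_1}}\,[1-(b_n-b_1)a^2+o(a^2)],\qquad
b_n=\frac{\mu_1}{2N^2}\sum_{l=1}^{N-1}\sin^2l\beta_1\sin^2l\beta_n\ge\frac{\mu_1}{8N}>b_1 .
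\]
Hence $\rho_n+\rho_m\ne1$ for all $n,m\ge2$ and all small $a>0$. We can thus fix an interval $A=[a_0/2,a_0]$ on which $d\nu/da<0$, $dH/da>0$, and the full-period transverse multipliers $e^{\pm2\pi i\rho_n}$ are distinct and nonreal.

\paragraph{Many resonant harmonics are nonzero.}
Define the analytic functions
\[
f_j(a)=\Bigl\langle e^{2ij\sigma}\sum_le^{ix_l}\Bigr\rangle_\sigma .
\]
The series $\mathcal X(0,w)=v_1w+\cdots$ solves $-\mu_1(w\partial_w)^2\mathcal X=F(\mathcal X)$. The resulting recursion shows that it is odd in $w$ and has real coefficients. Consequently $f_j(a)=h_j(a/2)^{2j}+O(a^{2j+2})$, where
\[
h(w)=\sum_l\cos\mathcal X_l(0,w)=\sum_{j\ge0}h_jw^{2j}=N-\frac{w^2}2+\cdots .
\]
With $w=e^{\sqrt{\mu_1}\,t}$, the function $\mathcal X(0,w)$ is a real solution of $x''=-F(x)$. Such a solution exists and is analytic for all $t$. So $h$ extends analytically along the positive real axis and satisfies $|h|\le N$ there.

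We use two classical theorems on a power series whose nonzero terms have positive exponents $n_1<n_2<\cdots$, besides a constant term.
\begin{itemize}
\item Fabry \cite{Remmert}: if $n_i/i\to\infty$ and the radius of convergence is finite, then the circle of convergence is a natural boundary.
\item Macintyre \cite{Mac}: if $\sum1/n_i<\infty$ and the series is entire and bounded on the positive real axis, then it is constant.
\end{itemize}
Let $\mathcal J=\{j\ge1:h_j\ne0\}$, and suppose that $\sum_{j\in\mathcal J}1/j<\infty$. Then $h$ is entire by the first theorem, or trivially so if $\mathcal J$ is finite. By the second theorem it is constant, which is false.

The sum therefore diverges. It follows that, for every $\delta>0$, there are arbitrarily large $j_0$ for which $[j_0,(1+\delta)j_0]$ contains at least $M$ elements of $\mathcal J$. Choose $\delta$ with $1+\delta<\nu(a_0/2)/\nu(a_0)$, and fix $M$ such elements $j$ with $j_0$ large.

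\paragraph{Continuation of the resonant orbits.}
For each chosen $j$, let $\Pi$ be the map along \eqref{strong} from $\vartheta=0$ to $\vartheta=4\pi j$. Use coordinates $(\Omega,H,\sigma,y)$, where $y=0$ on the Lyapunov family. In the fixed point equations, multiply the increments of $\Omega$ and $H$ by $K$. The equations then remain smooth at $K^{-1}=0$.

In that limit the $y$-equation gives $y=0$, because no transverse multiplier equals $1$. The $\sigma$-equation gives $\Omega=2j\nu(a)$. Put
\[
W(a)=\av{|x'|^2},\qquad
s(a,\sigma)=\Bigl\langle\sum_l\sin\varphi_l\Bigr\rangle=\operatorname{Im}\bigl[e^{-2ij\sigma}f_j(a)\bigr],
\]
where $\sigma$ now denotes the phase on the section. Since $\av{\sum_l(\Omega+x_l')\sin\varphi_l}=0$, the remaining equations are
\[
\eta N(c-\Omega)=s,\qquad \Omega s=\eta W .
\]
They are equivalent to
\begin{equation}\label{mel}
c=\Gamma_j(a):=2j\nu(a)+\frac{W(a)}{2jN\nu(a)},\qquad
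s(a,\sigma)=\frac{\eta W(a)}{2j\nu(a)} .
\end{equation}

For large $j_0$, each $\Gamma_j$ has negative derivative on $A$. By the choice of $\delta$, the $M$ ranges $\Gamma_j(A)$ share an open interval. Each $f_j$ has finitely many zeros in $A$, since $h_j\ne0$. We can thus choose $c$ so that all $M$ roots $a_j$ of the first equation satisfy $f_j(a_j)\ne0$.

For small $\eta$, the second equation then has simple roots $\sigma$ with both signs of $\partial_\sigma s$. The Jacobian of the rescaled fixed point equations is block triangular. Its determinant equals $\Gamma_j'\,\partial_\sigma s$ times a nonzero factor whose sign is the same at these roots. For large $K$ the roots continue to fixed points of $\Pi$, at which $\det(I-D\Pi)$ takes both signs. Select one with positive determinant.

\paragraph{Stability.}
In the original time, the variational equation of \eqref{model} has scalar damping and a symmetric stiffness matrix. It becomes Hamiltonian after the perturbation is multiplied by $e^{\lambda t/2}$. Its spectrum over the period $T'$ of the orbit is therefore invariant under $\Lambda\mapsto e^{-\lambda T'}/\bar\Lambda$ (the pairing rule \cite{Dressler}).

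For large $K$, the $2N-4$ transverse multipliers remain simple and nonreal, and each must be its own image. They thus have modulus $e^{-\lambda T'/2}<1$. The other four are close to $1$. They are $1$, $e^{-\lambda T'}$, and a pair $\Lambda_1,\Lambda_2$ with product $e^{-\lambda T'}$.

Positivity of $\det(I-D\Pi)$ gives $(1-\Lambda_1)(1-\Lambda_2)>0$. If the pair is nonreal, both moduli equal $e^{-\lambda T'/2}$. If it is real, both numbers are positive and lie on the same side of $1$. Their product is less than $1$, so both lie in $(0,1)$. In either case the orbit is stable.

The $M$ orbits are out of phase because $a_j>0$. They are distinct because their limiting frequency ratios $\Omega/\nu=2j$ differ. Being hyperbolic, they persist on an open set of parameters. This proves Theorem~\ref{t:five}.

\end{document}
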